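\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the sharp trace Gagliardo-Nirenberg-Sobolev inequalities on convex cones and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Zugmeyer's sharp trace inequalities on convex cones and on epigraphs of convex functions. The idea is to transport the energy density of a function instead of a power of the function. The inequalities then follow by integrating one pointwise estimate for a smooth triangular map. No growth condition on the domain is needed.
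\end{abstract}


\section{Introduction and main results}

For $1<p<n$, the trace Sobolev inequality on the half-space $\R^n_+=\R^{n-1}\times\R_+$ reads
\[
\norm{f}_{L^{p(n-1)/(n-p)}(\partial\R^n_+)}\leq C\norm{\nabla f}_{L^p(\R^n_+)}.
\]
With the best constant $C$, equality holds for $f(x)=\norm{x+e}^{-(n-p)/(p-1)}$, where $e=(0,\dots,0,1)$. This is due to Escobar \cite{escobar} and Beckner \cite{beckner} for $p=2$ and the Euclidean norm. Nazaret \cite{nazaret} proved it for every $p$ and every norm, using the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CENV}. Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCEFGG} placed it in a family of sharp trace Gagliardo-Nirenberg inequalities, which Zugmeyer \cite{zugmeyer} extended to convex cones and, with a weight, to convex epigraphs.

Two routes to these inequalities are known. The one taken in \cite{BCEFGG,zugmeyer} differentiates an improved Borell-Brascamp-Lieb inequality along an infimal convolution, and long estimates are needed to justify the differentiation. The other transports a power of $f$ by the Brenier map. Nguyen \cite{nguyen} carried it out for the whole family on the half-space. On cones, it was recently used by Zhou, Zhang and Zou \cite{ZZZ} to classify the extremals of Zugmeyer's inequality, and by do \'O and Silva \cite{dOS} for weighted trace Sobolev inequalities. This second route is shorter, and is the closest to ours. It rests on the Brenier-McCann theorem, on McCann's almost everywhere Monge-Amp\`ere equation, and on an integration by parts up to the boundary for a map which is only of locally bounded variation. It also brings in an auxiliary norm of $f$, absent from the statement, which must be eliminated afterwards.

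We transport the energy density $\norm{\nabla f}_*^p$ instead, a choice which we have not found in the literature. With it, the arithmetic-geometric mean inequality gives a \emph{pointwise} estimate, inequality \eqref{eq:pointwise} below, whose integral is the theorem. There is no auxiliary norm, no use of H\"older's inequality, and no parameter to optimize. The map only has to satisfy a Jacobian \emph{inequality}, so we can take it smooth and construct it by hand. Beyond the two means, the tools are the inverse function theorem, mollification, and the divergence theorem.

The other ingredients are classical. The triangular map is that of Knothe \cite{knothe} and Rosenblatt \cite{rosenblatt}. Combining it with the arithmetic-geometric mean inequality and the divergence theorem is Gromov's proof of the isoperimetric inequality \cite{gromov}; see also \cite{BE}. Reading the boundary term from the range of the map is Nazaret's idea \cite{nazaret}, and the form \eqref{eq:amgm} of the arithmetic-geometric mean inequality is the one used in \cite{nguyen,ZZZ}.

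Let $n\geq2$, let $\norm{\cdot}$ be a norm on $\R^n$, and let $\norm{\cdot}_*$ be its dual, in which gradients are measured. We write $x=(x',x_n)\in\R^{n-1}\times\R$. Given a convex function $\varphi:\R^{n-1}\to\R$ with $\varphi(0)=0$, set
\[
\Omega=\{x_n\geq\varphi(x')\},\qquad \Omega_1=\Omega+e.
\]
The set $\Omega$ is a convex cone if $\varphi$ is positively homogeneous of degree $1$. The space $C_c^\infty(\Omega)$ consists of the restrictions to $\Omega$ of functions in $C_c^\infty(\R^n)$. Throughout, $a\geq n$ and $1<p<a$ are real numbers, and
\[
q=p\,\frac{a-1}{a-p},\qquad \kappa=\frac{a-p}{p-1},\qquad s=p\,\frac{a-1}{p-1},\qquad f_0(x)=\norm{x+e}^{-\kappa},\qquad I=\int_{\Omega_1}\norm{y}^{-s}\dd y.
\]
The exponents satisfy
\begin{equation}\label{eq:exponents}
s=a+\kappa=q\kappa=p(1+\kappa).
\end{equation}
In particular $s>n$. Since $\Omega_1$ is closed and does not contain the origin, $0<I<\infty$.

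\begin{thrm}[Sharp trace Gagliardo-Nirenberg inequality]\label{th:cone}
Let $\Omega$ be a convex cone. For every nonnegative $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:cone}
\left(\int_{\R^{n-1}}f^q(x',\varphi(x'))\dd x'\right)^{1/q}\leq D\,\norm{\nabla f}_{L^p(\Omega)}^{\theta}\norm{f}_{L^q(\Omega)}^{1-\theta},
\end{equation}
where
\[
\theta=\frac{a-p}{p(a-n-1)+n},\qquad D=(s-n)^{1/q}\,\kappa^{-\theta}\,I^{\theta(1/q-1/p)}.
\]
The function $f_0$ gives equality, and the constant $D$ is optimal.
\end{thrm}

The denominator of $\theta$ equals $(a-p)+(p-1)(a-n)$, so $0<\theta\leq1$. On a general epigraph, the boundary carries the weight
\[
P(x')=1+\varphi(x')-x'\cdot\nabla\varphi(x'),
\]
which is defined almost everywhere, is locally bounded, and may change sign. For a cone, $P=1$ by Euler's identity.

\begin{thrm}[Sharp weighted trace inequality]\label{th:convex}
Let $\varphi$ be any convex function with $\varphi(0)=0$. For every nonnegative $f\in C_c^\infty(\Omega)$,
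\begin{equation}\label{eq:convex}
\int_{\R^{n-1}}f^q(x',\varphi(x'))P(x')\dd x'\leq D'\,\norm{\nabla f}_{L^p(\Omega)}^q+(a-n)\int_\Omega f^q,
\end{equation}
where $D'=\kappa^{1-q}I^{1-q/p}$. The function $f_0$ gives equality, with absolutely convergent integrals, and the constant $D'$ is optimal.
\end{thrm}

The case $a=n$ is the following.

\begin{coro}[Sharp trace Sobolev inequality]\label{co:sobolev}
Let $1<p<n$ and $a=n$. For every nonnegative $f\in C_c^\infty(\Omega)$,
\[
\int_{\R^{n-1}}f^{p\frac{n-1}{n-p}}(x',\varphi(x'))P(x')\dd x'\leq D'\left(\int_\Omega\norm{\nabla f}_*^p\right)^{\frac{n-1}{n-p}},
\]
and $\norm{x+e}^{-(n-p)/(p-1)}$ gives equality.
\end{coro}

These statements contain Theorem 1.2, Corollary 1.3, and Theorems 1.4 and 3.4 of \cite{zugmeyer}, numbered as in the arXiv version. They are slightly more general. We ask for $p<a$ rather than $p<n$. We also drop the hypothesis, made there for convex sets, that $|x'\cdot\nabla\varphi(x')|\leq C\norm{(x',\varphi(x'))}$ for large $x'$. We do not address the uniqueness of extremals, for which see \cite{nguyen,ZZZ}.

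Section \ref{se:generalities} constructs the triangular map and recalls the divergence theorem on $\Omega$. Section \ref{se:sharp} proves the pointwise estimate and deduces both theorems. Two routine mollification arguments are written out in Appendix \ref{se:approximation}.


\section{Generalities}\label{se:generalities}

\subsection{The triangular map}

\begin{defi}
A \emph{bump} is a nonnegative function $G\in C_c^\infty(\R^n)$ such that the open set $U_G=\{G>0\}$ is nonempty and convex.
\end{defi}

\begin{lemm}[Knothe, Rosenblatt]\label{le:knothe}
Let $G$ and $H$ be bumps with $\int H\leq\int G$. There is a smooth map $T:U_H\to U_G$ such that
\[
\partial_iT_i>0\quad(1\leq i\leq n),\qquad G(T)\prod_{i=1}^n\partial_iT_i\geq H.
\]
\end{lemm}

\begin{proof}
Let $G_i(y_1,\dots,y_i)=\int G\dd y_{i+1}\cdots\dd y_n$, so that $G_n=G$ and $G_0=\int G$. For $i\geq1$, the function $G_i$ is smooth, and $\{G_i>0\}$ is the projection of $U_G$ on the first $i$ coordinates, an open convex set. Define $R^G$ on $U_G$ by
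\[
R^G_i(y)=\frac{1}{G_{i-1}(y_1,\dots,y_{i-1})}\int_{-\infty}^{y_i}G_i(y_1,\dots,y_{i-1},t)\dd t.
\]
Fix $y_1,\dots,y_{i-1}$ with $G_{i-1}>0$. The values of $y_i$ for which $G_i>0$ form an open interval, on which $R_i^G$ increases from $0$ to $1$ with derivative $G_i/G_{i-1}>0$. Solving for one coordinate after the other, we see that $R^G$ is a smooth bijection from $U_G$ onto $(0,1)^n$. Its Jacobian matrix is lower triangular, and the diagonal entries $G_i/G_{i-1}$ are positive with product $G/\int G$. Hence $R^G$ is a diffeomorphism.

Let $T=(R^G)^{-1}\circ R^H$. By the chain rule, its Jacobian matrix is lower triangular with positive diagonal, and $G(T)\prod_i\partial_iT_i=H\int G\big/\int H\geq H$.
\end{proof}

Any two continuous densities can be replaced by bumps, provided that there is some mass to spare.

\begin{prop}\label{pr:map}
Let $A$ be a compact subset of an open ball $B$, and let $V\subset\R^n$ be open and convex. Let $h:\R^n\to[0,\infty)$ and $g:V\to(0,\infty)$ be continuous, with $\int_Ah<\int_Vg$. There is a smooth map $T:B\to V$ such that, on $A$,
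\[
\partial_iT_i>0\quad(1\leq i\leq n),\qquad g(T)\prod_{i=1}^n\partial_iT_i\geq h.
\]
\end{prop}

\begin{proof}
Mollifying $h$ and $g$ gives bumps $H$ and $G$ such that
\begin{equation}\label{eq:bumps}
U_H=B,\quad H\geq h\text{ on }A,\qquad U_G\subset V,\quad G\leq g\text{ on }U_G,\qquad \int H\leq\int G;
\end{equation}
explicit formulas are in Appendix \ref{se:bumps}. Apply Lemma \ref{le:knothe} to them.
\end{proof}

\subsection{The boundary term}

Let $N(x')=(-\nabla\varphi(x'),1)$. For a compactly supported Lipschitz vector field $Z$ on $\Omega$, the divergence theorem reads
\begin{equation}\label{eq:divergence}
-\int_\Omega\dive Z=\int_{\R^{n-1}}Z(x',\varphi(x'))\cdot N(x')\dd x'.
\end{equation}
Indeed, $\varphi$ is locally Lipschitz, and the field $Y(x',t)=Z(x',\varphi(x')+t)$ satisfies
\[
(\dive Z)(x',\varphi(x')+t)=\sum_{i<n}\partial_iY_i+\partial_t(Y\cdot N)
\]
almost everywhere; integrating over $\{t>0\}$ gives \eqref{eq:divergence}.

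The weight $P$ describes the supporting half-spaces of $\Omega_1$. If $\varphi$ is differentiable at $x'$, then by convexity
\begin{equation}\label{eq:support}
y\cdot N(x')\geq1+\varphi(y')-y'\cdot\nabla\varphi(x')\geq P(x')\qquad\text{for all }y\in\Omega_1,
\end{equation}
with equality for $y=(x',\varphi(x'))+e$. Taking $y=e$ shows that $P\leq1$.


\section{Sharp Gagliardo-Nirenberg-Sobolev inequalities}\label{se:sharp}

We abbreviate
\[
E(f)=\int_\Omega\norm{\nabla f}_*^p,\qquad J(f)=\int_{\R^{n-1}}f^q(x',\varphi(x'))P(x')\dd x'.
\]

\subsection{Transporting the energy}

\begin{prop}\label{pr:main}
If $f\in C_c^\infty(\Omega)$ is nonnegative and $E(f)\leq\kappa^pI$, then
\begin{equation}\label{eq:main}
J(f)\leq(a-n)\int_\Omega f^q+\kappa I.
\end{equation}
\end{prop}

\begin{proof}
Replacing $f$ by $cf$ and letting $c\uparrow1$, we may assume that $E(f)<\kappa^pI$. Regard $f$ as an element of $C_c^\infty(\R^n)$, let $B$ be an open ball containing $\supp f$, and put
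\[
A=\Omega\cap\supp f,\qquad h=\kappa^{-p}\norm{\nabla f}_*^p.
\]
Then $\int_Ah<I$. Proposition \ref{pr:map}, with $g(y)=\norm{y}^{-s}$ on the interior of $\Omega_1$, gives a smooth map $T:B\to\Omega_1$ such that $\partial_iT_i>0$ and $\prod_i\partial_iT_i\geq h\norm{T}^s$ on $A$.

Apply the arithmetic-geometric mean inequality to the numbers $\partial_iT_i$, each with weight $1/a$, and the number $1$, with weight $1-n/a$. On $A$, this gives
\begin{equation}\label{eq:amgm}
a\,m\leq\dive T+a-n,\qquad\text{where } m=\bigl(h\norm{T}^s\bigr)^{1/a}.
\end{equation}
By \eqref{eq:exponents}, we have $q\kappa=s$, $qa/s=q-1$, $(1+\kappa)/s=1/p$ and $a/s+\kappa/s=1$. So the same inequality, now with weights $a/s$ and $\kappa/s$, yields
\[
-\nabla(f^q)\cdot T\leq s\,f^{q-1}h^{1/p}\norm{T}=s\,(f^qm)^{a/s}h^{\kappa/s}\leq a\,f^qm+\kappa h.
\]
Together with \eqref{eq:amgm}, this proves that
\begin{equation}\label{eq:pointwise}
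-\dive(f^qT)\leq(a-n)f^q+\kappa h
\end{equation}
on $A$. Extend $f^qT$ by zero outside $B$. Since $q>1$, it is a compactly supported $C^1$ field on $\Omega$, and both sides of \eqref{eq:pointwise} vanish on $\Omega\setminus A$.

Now integrate \eqref{eq:pointwise} over $\Omega$. Because $T$ takes its values in $\Omega_1$, \eqref{eq:divergence} and \eqref{eq:support} show that the integral of the left-hand side is at least $J(f)$. That of the right-hand side is at most $(a-n)\int_\Omega f^q+\kappa I$.
\end{proof}

\begin{rmrk}
The choice of densities comes from the optimal function. For $f=f_0$ one has $h=\norm{x+e}^{-s}$, the translation $T(x)=x+e$ carries $h$ to $g$, and \eqref{eq:pointwise} is an identity.
\end{rmrk}

We now check that $f_0$ gives equality in \eqref{eq:main}. For cones, this computation is also in \cite{ZZZ}.

\begin{lemm}\label{le:optimal}
The integral $J(f_0)$ converges absolutely, and
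\[
\int_\Omega f_0^q=I,\qquad E(f_0)=\kappa^pI,\qquad J(f_0)=(s-n)I=(a-n)I+\kappa I.
\]
\end{lemm}

\begin{proof}
The norm is differentiable at almost every $y$. Its gradient $\xi$ there satisfies $\xi\cdot y=\norm{y}$ by homogeneity, and $\norm{\xi}_*\leq1$ by the triangle inequality, so $\norm{\xi}_*=1$. The first two identities now follow from \eqref{eq:exponents}.

For $\delta>0$, let $u_\delta=(f_0^q-\delta)_+$ and $Z=(x+e)\,u_\delta$, a compactly supported Lipschitz field on $\Omega$. Almost everywhere,
\[
-\dive Z=\bigl((s-n)f_0^q+n\delta\bigr)\mathbf{1}_{\{f_0^q>\delta\}},
\]
which lies between $0$ and $sf_0^q$. By \eqref{eq:divergence}, the equality case of \eqref{eq:support}, and dominated convergence,
\[
\int_{\R^{n-1}}u_\delta(x',\varphi(x'))P(x')\dd x'\longrightarrow(s-n)I\qquad\text{as }\delta\downarrow0.
\]
Split $P=P_+-P_-$. The contribution of $P_+$ stays bounded, because $P\leq1$ and $f_0^q(x',\varphi(x'))\leq C(1+|x'|)^{-s}$. Hence that of $P_-$ stays bounded too. Monotone convergence, applied to each part, concludes the proof.
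\end{proof}

\subsection{Convex cones}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Here $P=1$. We may assume that $f\not\equiv0$ on $\Omega$; then $E(f)>0$, since $\Omega$ is convex and unbounded. For $c,\lambda>0$, replacing $f$ by $cf(\lambda\,\cdot)$ multiplies $J(f)^{1/q}$, $\norm{\nabla f}_{L^p(\Omega)}$ and $\norm{f}_{L^q(\Omega)}$ respectively by
\[
c\lambda^{-(n-1)/q},\qquad c\lambda^{1-n/p},\qquad c\lambda^{-n/q}.
\]
Since $1-n/p+n/q=1/(q\theta)\neq0$, both sides of \eqref{eq:cone} are multiplied by the same factor, and $c$ and $\lambda$ can be chosen so that $E(f)=\kappa^pI$ and $\int_\Omega f^q=I$. Under this normalization, \eqref{eq:cone} reads $J(f)\leq(s-n)I$, which is Proposition \ref{pr:main}. By Lemma \ref{le:optimal}, $f_0$ satisfies the normalization and gives equality. As $f_0$ can be approximated by functions in $C_c^\infty(\Omega)$ (Appendix \ref{se:density}), $D$ is optimal.
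\end{proof}

\subsection{Convex sets}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Again we may assume that $E(f)>0$. Both sides of \eqref{eq:convex} are homogeneous of degree $q$ in $f$, so we may also assume that $E(f)=\kappa^pI$. Then $D'\norm{\nabla f}_{L^p(\Omega)}^q=\kappa I$, and \eqref{eq:convex} is Proposition \ref{pr:main}. Equality for $f_0$ is Lemma \ref{le:optimal}, and the optimality of $D'$ follows from Appendix \ref{se:density}.
\end{proof}


\appendix

\section{Approximation}\label{se:approximation}

Let $B_\eps$ be the open Euclidean ball of radius $\eps$ about the origin, and let $\rho_\eps$ be a bump of integral $1$ which is positive exactly on $B_\eps$.

\subsection{Construction of the bumps}\label{se:bumps}

We construct $G$ and $H$ satisfying \eqref{eq:bumps}. Let $\psi$ be a bump with $U_\psi=B$. Since $\int_Ah<\int_Vg$, there are a compact convex set $K\subset V$ with nonempty interior, and numbers $c\in(0,1)$ and $\eta>0$, such that
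\[
\int_Ah+\eta\int\psi<c\int_Kg.
\]
Set
\[
G=(c\,g\,\mathbf{1}_K)*\rho_\eps,\qquad H=(h\,\mathbf{1}_{A+B_\eps})*\rho_\eps+\eta\psi,
\]
and take $\eps$ small. Then $U_G=K+B_\eps$ is a convex subset of $V$, and $U_H=B$. Near $K$, the function $g$ is uniformly continuous and bounded away from $0$. Thus $cg(z)\leq g(y)$ whenever $z\in K$ and $|y-z|<\eps$, and so $G\leq g$ on $U_G$. On $A$ we have $H=h*\rho_\eps+\eta\psi\geq h$, because $h*\rho_\eps\to h$ uniformly on $A$ and $\inf_A\psi>0$. Finally $\int G=c\int_Kg$, while $\int H\to\int_Ah+\eta\int\psi$ as $\eps\to0$, since $A$ is compact.

\subsection{Approximation of the optimal function}\label{se:density}

Let $f$ be a nonnegative, compactly supported Lipschitz function on $\R^n$. As $\eps\to0$, the functions $f*\rho_\eps$ converge to $f$ uniformly, their gradients converge in $L^p$, and their supports stay bounded. Since $P$ is locally bounded, the three quantities $J$, $E$ and $\int_\Omega(\cdot)^q$ pass to the limit.

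This applies to $f_\delta=(\min(f_0,M)-\delta)_+$, where $\delta>0$ and $M=\sup_\Omega f_0$. On $\Omega$ we have $f_\delta=(f_0-\delta)_+$. By Lemma \ref{le:optimal} and dominated convergence, the three quantities for $f_\delta$ tend to those for $f_0$ as $\delta\downarrow0$. Hence there are nonnegative functions in $C_c^\infty(\Omega)$ along which all three converge to their values at $f_0$.


\end{document}
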